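\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\medskip\noindent\emph{Step #1.}\ }

\title{Nonexistence of Undominated Equilibrium in\\
Second-Price Auctions with Almost Private Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With one-dimensional affiliated signals and monotone interdependent values, the first-price auction has an equilibrium however asymmetric the bidders are. We show that the second-price auction need not have one in undominated strategies. Take three or more bidders, any increasing concave utilities, and any continuous positive density of signals. We construct an arbitrarily small monotone perturbation of private values under which there is no undominated equilibrium, pure or mixed, and no undominated $\varepsilon$-equilibrium for small $\varepsilon$. The failure persists on an open set of environments. With a reserve price and six or more bidders, such a perturbation leaves no Bayesian equilibrium of any kind. We also treat linear values, uniform-price auctions, and secret reserve prices.
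\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

The second-price auction is one of the basic institutions of market design. Stamp dealers have used it since the nineteenth century, and proxy bidding brought it to online commerce \citep{LuckingReiley2000}. Its appeal rests on the observation of \citet{Vickrey1961} that a bidder who knows her value has a dominant strategy. In practice, values are rarely entirely private. What a rival knows about quality or resale prospects usually matters at least a little. Dominant strategies then disappear, and any prediction about prices or allocation has to come from an equilibrium.

The standard framework for this situation is due to \citet{MilgromWeber1982}. Each bidder observes a real signal, signals are affiliated, and values increase with all signals. Milgrom and Weber construct equilibria when the bidders are symmetric. For asymmetric bidders, \citet{RenyZamir2004} prove that the first-price auction has a monotone pure-strategy equilibrium. \citet{Maskin1992} finds an efficient equilibrium of the two-bidder second-price auction under a single-crossing condition, and \citet{Krishna2003} obtains one for the English auction with any number of bidders under an average-crossing condition.

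These results leave out the second-price auction with three or more asymmetric bidders. Without a reserve price, that auction has trivial equilibria in which one bidder bids more than the object can be worth and everyone else bids zero. Such bids are weakly dominated. The substantive question is therefore the following: under the assumptions that guarantee equilibrium in the first-price auction, does the second-price auction have an equilibrium in undominated strategies? To our knowledge, neither an existence theorem nor a counterexample has been available, even for independent signals.

We answer the question in the negative with two theorems. Take at least three bidders with arbitrary increasing concave utilities, and an arbitrary continuous positive density of signals. Theorem~\ref{thm:main} gives smooth increasing value functions, as close as desired to private values, for which no undominated strategy profile is an equilibrium, or even an $\varepsilon$-equilibrium for small $\varepsilon$. Strategies may be mixed, asymmetric, and nonmonotone. The conclusion holds throughout a neighborhood of the constructed environment. Theorem~\ref{thm:reserve} drops the restriction to undominated strategies. If there is a reserve price and there are at least six bidders, a perturbation of the same kind leaves no Bayesian equilibrium at all.

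The density in both theorems is given in advance, so signals may be independent and uniform, or strictly affiliated. In those cases the environments of Theorem~\ref{thm:main} satisfy the hypotheses of both \citet{RenyZamir2004} and \citet{Krishna2003}. Thus the first-price and English auctions have equilibria in the very environments in which the second-price auction has no undominated one.

The mechanism appears in Example~\ref{ex:contest}. In a second-price auction, a small increase in a bid matters only when it overtakes the highest rival, and the value of doing so depends on who that rival is. Bidders 1 and 2 learn good news from each other's presence. Each wants to overtake the other, but neither wants to overtake bidder 3, whose signal tells them nothing. Bidder 3 cares about bidder 2's signal. She wants to overtake bidder 2 but not bidder 1. Each bidder would thus like to sit between the other two. The only way to reconcile these incentives is to interleave the three bid distributions in exact proportions. The indifference of bidders 1 and 2 determines the proportions, and the indifference of bidder 3 determines the price at which the interleaving occurs.

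Now give bidder 2 a low and a high type. The high type is better news for bidder 1, so less of it is needed to keep bidder 1 indifferent. The mixture that bidder 3 faces then contains more of bidder 1, and bidder 3 breaks even only at a lower price. Hence the high type has to be interleaved at a lower price than the low type. But the high type also values the object more, and her own incentives place her above the low type. No arrangement of bids meets both requirements.

The closest earlier result is that of \citet{Jackson2009}. He shows that equilibrium can fail to exist in second-price and English auctions, arbitrarily near the standard models, when bidders hold separate information about a private and a common component of value. His signals are two-dimensional. \citet{JSSZ2002} give a first-price auction without equilibrium in which a bidder's value decreases with her rival's signal, and \citet{LauermannSpeit2023} obtain nonexistence in a common-value first-price auction with an unknown number of bidders. Each of these examples departs from the Milgrom--Weber framework in some respect other than symmetry. We give up symmetry alone.

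Other work obtains existence by changing the game. \citet{JSSZ2002} let ties be resolved by additional messages, and \citet{AraujoDeCastro2009} use special tie-breaking rules to find monotone equilibria in auctions with independent types and interdependent values. \citet{HeSunXu2026} prove that admissible monotone equilibria exist in finite-action games with increasing differences and supermodularity, a class that contains the second-price auction with independent signals on a bid grid. Theorem~\ref{thm:main} shows that, with continuous bids and ordinary tie-breaking, there may be nothing even close to an undominated equilibrium.

Several elements of our proofs have precedents. The contest in Example~\ref{ex:contest} resembles the auctions with identity-dependent externalities of \citet{JehielMoldovanu1996}. Its analysis uses the reasoning about gaps and atoms that is familiar from all-pay auctions \citep{BKV1996}. We describe limits of approximate equilibria by reparametrized monotone paths, as \citet{AKRS2024} do for quitting games. The proof of Theorem~\ref{thm:reserve} adapts the insight of \citet{BlumeHeidhues2004} that a reserve price forces truthful bidding among three private-value bidders.

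Section~\ref{sec:model} sets out the model. Section~\ref{sec:spa} treats the auction without a reserve price, Section~\ref{sec:reserve} adds one, and Section~\ref{sec:conclusion} concludes. The general proofs are in Appendix~\ref{app:proofs}. Appendix~\ref{app:further} covers linear values, uniform-price auctions, and secret reserve prices.

\section{The model}\label{sec:model}

One object is offered to $n\geq3$ bidders. Bidder $i$ observes a signal $s_i\in[0,1]$, and the profile $s$ has a continuous, strictly positive density $f$ on $[0,1]^n$. Her value is $v_i(s)\geq0$, where $v_i$ is continuous, strictly increasing in $s_i$, and nondecreasing in the other signals. We call $(f,v)$ an \emph{environment}. The distance between two environments is
\[
\|f-f'\|_{L^1}+\max_i\|v_i-v_i'\|_\infty .
\]
The \emph{value range} of signal $s_i$ is the interval with endpoints
\[
\underline v_i(s_i)=v_i(s_i,0,\ldots,0)
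\quad\text{and}\quad
\overline v_i(s_i)=v_i(s_i,1,\ldots,1),
\]
where the own signal is written first.

A bidder who wins at price $x$ obtains $u_i(v_i(s)-x)$, and a loser obtains zero. We fix, once and for all, strictly increasing concave functions $u_i:\R\to\R$ with $u_i(0)=0$. Risk neutrality is allowed.

Bids are nonnegative real numbers. There is a reserve price $r\geq0$. The highest bid wins if it is at least $r$, and a winning bidder $i$ pays her \emph{threshold}
\[
Y_i=\max\Bigl\{r,\ \max_{j\neq i}b_j\Bigr\}.
\]
Ties are broken by scores. After bids are submitted, each bidder $i$ receives an independent score $\xi_i\in[0,1]$ with a continuous distribution function $\Phi_i$, and the tied bidder with the highest score wins. We fix these distributions and assume that they are ordered by first-order stochastic dominance.\footnote{Identical distributions give the usual uniform lottery. Distributions supported on disjoint intervals give a fixed priority order, and powers of $\xi$ give weighted lotteries.} We number the bidders so that
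\begin{equation}\label{eq:scores}
\Phi_2\leq\Phi_1\leq\Phi_3 .
\end{equation}

A \emph{strategy} measurably assigns a probability distribution over bids to each signal. A profile of strategies is an \emph{$\varepsilon$-equilibrium} if no bidder can raise her ex ante expected utility by more than $\varepsilon$. A \emph{Bayesian equilibrium} is a $0$-equilibrium. A bid is \emph{weakly dominated} at a signal if another bid does at least as well against all strategies of the rivals and better against some. A profile is \emph{admissible} if weakly dominated bids have probability zero.

\section{Second-price auctions}\label{sec:spa}

In this section there is no reserve price. Our first result places an environment without admissible equilibrium next to every private-value environment $v_i(s)=s_i$.

\begin{theorem}[No admissible equilibrium]\label{thm:main}
Fix $n\geq3$, $r=0$, a density $f$, and $\eta>0$. There are $C^\infty$ value functions with
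\begin{equation}\label{eq:almost}
|v_i(s)-s_i|<\eta
\quad\text{and}\quad
0<\frac{\partial v_i}{\partial s_j}<\eta\,\frac{\partial v_j}{\partial s_j}
\quad\text{for all }i\neq j,
\end{equation}
and there is $\varepsilon>0$, such that no environment within distance $\varepsilon$ of $(f,v)$ has an admissible $\varepsilon$-equilibrium.
\end{theorem}

\begin{remark}
If $f$ is affiliated, the first-price auction in $(f,v)$ has a monotone pure-strategy equilibrium \citep{RenyZamir2004}. If $\eta\leq1/n$, then \eqref{eq:almost} implies the average-crossing condition, under which the English auction has an efficient equilibrium \citep{Krishna2003}. With two bidders and $\eta\leq1$, \eqref{eq:almost} implies single crossing, and the second-price auction itself has the efficient equilibrium of \citet{Maskin1992}. The restriction to three or more bidders is therefore natural.
\end{remark}

Dominance enters the proof only through the following standard observation, which we state for any $r\geq0$.

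\begin{lemma}\label{lem:range}
Replacing a bid by the nearest point of the bidder's value range never lowers her realized utility. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r=0$, every bid outside the value range is weakly dominated.
\item In a Bayesian equilibrium, there is probability zero that a bidder $i$ wins while $Y_i>\overline v_i(s_i)$, or loses while $Y_i<\underline v_i(s_i)$.
\end{enumerate}
\end{lemma}

The proof of Theorem~\ref{thm:main} concentrates on a narrow window of prices. A bidder is active if her value range lies in the window. Activity is rare, so an active bidder's position in the window matters mainly when exactly one rival is active and all others bid below the window. The next example describes the resulting contest.

\begin{example}\label{ex:contest}
Choose $p,\gamma,\Delta$ with $0<3\Delta<\gamma$, such that the window
\[
[x_-,x_+]=[p-\gamma,\ p+2\gamma]
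\]
lies in $(0,1)$. There are four active types. Bidder 1 has type $A$, bidder 2 has types $L$ and $H$, and bidder 3 has type $C$. Their masses are $m_A=m_L=m_H=1$ and $m_C=M$, where $M$ is large. Their own components of value are
\[
y_A=y_L=p,\qquad y_H=p+\Delta,\qquad y_C=p+\gamma/2-\Delta^2 .
\]
The three bidders value the object at
\begin{equation}\label{eq:three}
y_1+\gamma h(y_2),\qquad y_2+(\gamma+2\Delta)h(y_1),\qquad y_3+\Delta^3h(y_2),
\end{equation}
where $h$ takes values in $[0,1]$, equals $\frac12+y-p$ at an active type, and equals zero for a bidder below the window. Table~\ref{tab:values} lists the value $V_{kl}$ of type $k$ when her only active rival has type $l$. The value range of $C$ is the short interval
\[
W=[y_C,\ y_C+\Delta^3].
\]

\begin{table}[htbp]
\centering
\caption{The values $V_{kl}$}\label{tab:values}
\smallskip
\begin{tabular}{@{}ccccc@{}}
\toprule
 & $l=A$ & $l=L$ & $l=H$ & $l=C$\\
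\midrule
$k=A$ & -- & $p+\gamma/2$ & $p+\gamma/2+\gamma\Delta$ & $p$\\
$k=L$ & $p+\gamma/2+\Delta$ & -- & -- & $p$\\
$k=H$ & $p+\gamma/2+2\Delta$ & -- & -- & $p+\Delta$\\
$k=C$ & $y_C$ & $y_C+\Delta^3/2$ & $y_C+\Delta^3(1/2+\Delta)$ & --\\
\bottomrule
\end{tabular}
\end{table}

Write $i(k)$ for the bidder who has type $k$. The utility to $k$ from overtaking $l$ at price $x$ is $\varphi_{kl}(x)=u_{i(k)}(V_{kl}-x)$. Sums over $l$ always run over the types of $k$'s rivals. Since $p+\Delta<\min W$ and $\max W<p+\gamma/2$,
\begin{equation}\label{eq:signs}
\begin{aligned}
\varphi_{AC},\ \varphi_{LC},\ \varphi_{HC}&<0\quad\text{on }W,\\
\varphi_{AL},\ \varphi_{AH},\ \varphi_{LA},\ \varphi_{HA}&>0\quad\text{on }[x_-,\max W].
\end{aligned}
\end{equation}
We take $M$ large enough that
\begin{equation}\label{eq:M}
2u_1(1)+M\varphi_{AC}<0
\quad\text{and}\quad
u_2(1)+M\varphi_{kC}<0\quad\text{on }W,\qquad k=L,H.
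\end{equation}

Suppose that the bids of $A$, $C$, and a type $k\in\{L,H\}$ are interleaved at a price $x\in W$. Bidders 1 and 2 can both be indifferent only if the mass of $k$ per unit mass of $A$ is
\[
R_k(x)=\frac{\varphi_{AC}(x)\,\varphi_{kA}(x)}{\varphi_{Ak}(x)\,\varphi_{kC}(x)}>0 .
\]
Bidder 3 is then indifferent exactly at the prices in
\[
X_k=\{x\in W:\ \varphi_{Ck}(x)R_k(x)+\varphi_{CA}(x)=0\}.
\]
We require that
\begin{equation}\label{eq:reversal}
R_H>1\text{ on }W,\qquad\text{and}\qquad x'<x\ \text{ for all }x'\in X_H,\ x\in X_L .
\end{equation}
Lemma~\ref{lem:parameters} in Appendix~\ref{app:proofs} shows that \eqref{eq:reversal} can be met for any utilities. For a numerical instance, let the bidders be risk neutral and take $p=1/2$, $\gamma=1/10$, and $\Delta=1/100$. Then $R_L\geq101$ and $22<R_H<23$ on $W$. Writing $x=y_C+\Delta^3a$, we have $a>0.495$ on $X_L$ and $a<0.489$ on $X_H$.
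\end{example}

In an approximate equilibrium, bids may crowd together so tightly that prices no longer reveal their order. We therefore record price and order separately. Imagine listing all active bids from lowest to highest. At position $t$ in the list, let $x(t)$ be the current price and let $q_k(t)$ be the mass of type $k$ listed so far. Formally, a \emph{path} consists of nondecreasing Lipschitz functions $x,q_A,q_L,q_H,q_C$ on an interval $[0,T]$, with $x(t)\in[x_-,x_+]$, $q_k(0)=0$, and $q_k(T)=m_k$. The payoff and the regret of type $k$ at position $t$ are
\[
w_k(t)=\sum_l\int_0^t\varphi_{kl}(x)\dd q_l
\qquad\text{and}\qquad
z_k(t)=\max_{[0,T]}w_k-w_k(t).
\]
A path is an \emph{equilibrium path} if
\begin{equation}\label{eq:path}
\int_0^T z_k\dd q_k=0\ \text{ for every }k,
\qquad\text{and}\qquad
\int_0^T\operatorname{dist}(x,W)\dd q_C=0 .
\end{equation}
In words, each type occupies only her best positions, and $C$ bids in her value range. By continuity, $q_k$ is locally constant wherever $z_k>0$, and $q_C$ is locally constant wherever $x\notin W$.

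\begin{proposition}\label{prop:path}
Under \eqref{eq:M} and \eqref{eq:reversal}, the contest in Example~\ref{ex:contest} has no equilibrium path.
\end{proposition}

\begin{proof}
Assume that there is one.

\step{1} We first bound the prices. Let $t_C$ be the first position at which $q_C=M$. Since $q_C$ is not locally constant there, $x(t_C)\in W$. By \eqref{eq:M}, each of $w_A,w_L,w_H$ is negative on $[t_C,T]$, whereas it is zero at position $0$. The three regrets are thus positive on $[t_C,T]$, and no mass changes after $t_C$. We may end the path at $t_C$, and so assume that $x\leq\max W$ throughout.

Put $q_B=q_L+q_H$ and $z_B=\min\{z_L,z_H\}$. Then $q_B$ is locally constant wherever $z_B>0$. The signs in \eqref{eq:signs} give three facts about any interval of positions.
\begin{enumerate}[label=(\alph*)]
\item If $q_B$ is constant, then $z_A$ is nondecreasing, and it rises strictly if $q_C$ does.
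\item If $q_A$ is constant, then $z_B$ is nondecreasing, and it rises strictly if $q_C$ does.
\item If $q_C$ is constant, then $z_A$ and $z_B$ are nonincreasing. Moreover, $z_A$ falls strictly if $q_B$ rises.
\end{enumerate}

\step{2} We show that there are positions $t_0\leq t_1$ such that
\begin{equation}\label{eq:structure}
\begin{gathered}
z_A=z_B=0\text{ on }[t_0,t_1],\qquad q_A\text{ and }q_B\text{ are constant on }[t_1,T],\\
\text{and}\quad q_A(t_0)=0\ \text{ or }\ q_B(t_0)=0 .
\end{gathered}
\end{equation}
As long as $z_A$ and $z_B$ are both positive, $q_A$ and $q_B$ are constant, and both regrets are nondecreasing by (a) and (b). Hence, once both are positive, they stay positive. Let $t_1$ be the last position at which one of them vanishes. Then $\min\{z_A,z_B\}=0$ on $[0,t_1]$, and $q_A$ and $q_B$ are constant afterward.

Consider a subinterval of $[0,t_1]$ on which $z_A>0$. There $z_B=0$ and $q_A$ is constant. By (b), $q_C$ is constant, and by (c), $z_A$ is nonincreasing. It follows by continuity that $z_A$ cannot become positive again on $[0,t_1]$ after its first zero. The same argument, with (a) in place of (b), applies to $z_B$. Each regret has a zero, and all its zeros lie in $[0,t_1]$. Let $t_0$ be the later of the two first zeros. One of the regrets is positive on $[0,t_0)$, so the corresponding mass is still zero at $t_0$. This proves \eqref{eq:structure}.

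\step{3} Next we order the two types of bidder 2. Let $D=z_L-z_H$. Almost everywhere,
\[
D'=(\varphi_{HA}-\varphi_{LA})(x)\,q_A'+(\varphi_{HC}-\varphi_{LC})(x)\,q_C' ,
\]
and both coefficients are positive. Thus $D$ is nondecreasing. Split $[t_0,t_1]$ into the consecutive, possibly empty, intervals $I_L$, $I_0$, $I_H$ on which $D$ is negative, zero, and positive. On $I_0$, the masses $q_A$ and $q_C$ are constant, and then so is $q_B$ by (c).

Fix $k\in\{L,H\}$. On $I_k$, we have $z_A=z_k=0$. The other type of bidder 2 has positive regret, so her mass is constant. Differentiating $w_A$ and $w_k$ gives
\[
\varphi_{Ak}(x)\,q_k'+\varphi_{AC}(x)\,q_C'=0,
\qquad
\varphi_{kA}(x)\,q_A'+\varphi_{kC}(x)\,q_C'=0
\]
almost everywhere on $I_k$. Where $q_C'=0$, these equations give $q_k'=q_A'=0$. Where $q_C'>0$, we have $x\in W$, $q_A'>0$, and $q_k'=R_k(x)q_A'$. At such a position $z_C$ attains its minimum, so almost every one of them also satisfies
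\[
0=w_C'=\varphi_{Ck}(x)\,q_k'+\varphi_{CA}(x)\,q_A' ,
\]
that is, $x\in X_k$.

Call $I_k$ \emph{used} if $q_C$ is not constant on it. No mass changes on an unused interval. A used interval contains a position with price in $X_k$. Since $I_L$ precedes $I_H$ and $x$ is nondecreasing, \eqref{eq:reversal} implies that at most one of them is used.

\step{4} Suppose that $I_H$ is unused. Then $q_H$ is constant on $[t_0,T]$, so $q_H(t_0)=1$. Hence $z_H$ vanishes at some position in $[0,t_0]$, and $D\geq0$ from that position on. Thus $I_L$ is empty, $q_A$ is constant on $[t_0,T]$, and $q_A(t_0)=1$. This contradicts \eqref{eq:structure}.

Therefore $I_H$ is used and $I_L$ is not. Now $q_L$ is constant on $[t_0,T]$, so $q_L(t_0)=1$, and \eqref{eq:structure} gives $q_A(t_0)=0$. The whole mass of $A$ must accumulate on $I_H$. By \eqref{eq:reversal},
\[
1\geq\int_{I_H}\dd q_H=\int_{I_H}R_H(x)\dd q_A>1,
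\]
which is impossible.
\end{proof}

\begin{remark}
Two further steps lead to Theorem~\ref{thm:main}. We show that if auctions reproduce the contest with vanishing error and have sufficiently accurate approximate equilibria, then the contest has an equilibrium path. We then reproduce the contest under any given density by making a few short intervals of signals active. Correlation causes no difficulty. It attaches a weight to each of the three pairs of bidders, and these weights can be offset by adjusting the lengths of the intervals.
\end{remark}

\section{Auctions with a reserve price}\label{sec:reserve}

A reserve price eliminates the trivial equilibria, because a bidder with a very low signal no longer wants to win for sure. With enough bidders, it allows us to dispense with admissibility.

\begin{theorem}[No Bayesian equilibrium]\label{thm:reserve}
Fix $n\geq6$, $r\in(0,1)$, a density $f$, and $\eta>0$. There are $C^\infty$ value functions with
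\begin{equation}\label{eq:almostweak}
|v_i(s)-s_i|<\eta
\quad\text{and}\quad
0\leq\frac{\partial v_i}{\partial s_j}<\eta\,\frac{\partial v_j}{\partial s_j}
\quad\text{for all }i\neq j,
\end{equation}
under which the second-price auction has no Bayesian equilibrium.
\end{theorem}

Bidders 1, 2, and 3 play the contest of Example~\ref{ex:contest}. Bidders 4, 5, and 6 have private values. In any equilibrium, at least two of the latter bid with positive probability in each open interval of prices between $r$ and $1$. Every bidder then faces a rival at every relevant price, and leaving the value range becomes strictly costly. Equilibrium itself thus supplies the restriction that admissibility supplied in Theorem~\ref{thm:main}.

\begin{remark}
The three extra bidders serve only to spread rival bids over all prices. A secret reserve price does the same. Proposition~\ref{prop:secret} uses this to obtain an auction with three bidders and no Bayesian equilibrium.
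\end{remark}

\section{Conclusion}\label{sec:conclusion}

The existence theory of the first-price auction has no counterpart for the second-price auction. With three or more bidders, every private-value environment in our model is a limit of environments that have monotone values and no admissible equilibrium. Independence, smoothness, and single crossing do not prevent the failure, and randomization does not repair it. With a reserve price and six bidders, there may be no equilibrium of any kind.

The results have limits. The number $\varepsilon$ in Theorem~\ref{thm:main} must shrink with $\eta$, since bidding anywhere in the value range is nearly optimal when values are nearly private. The tie-breaking rule is fixed before the values are chosen, and we make no claim about rules designed for a particular environment. We also do not know whether Theorem~\ref{thm:reserve} holds with three, four, or five bidders and a public reserve price.

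Within these limits, the theorems show that an analysis of asymmetric second-price auctions cannot take the existence of an undominated equilibrium for granted, however slight the interdependence of values.

\clearpage
\appendix

\section{Appendix A}\label{app:proofs}

\subsection{Proof of Theorem~\ref*{thm:main}}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
Fix the signals, the rival bids, and the scores. The price paid by bidder $i$ does not depend on her own bid $b$. If $b>\overline v_i(s_i)$, lowering the bid to $\overline v_i(s_i)$ can only turn a win into a loss, and only when $Y_i\geq\overline v_i(s_i)\geq v_i(s)$. If $b<\underline v_i(s_i)$, raising it to $\underline v_i(s_i)$ can only turn a loss into a win, and only when $Y_i\leq\underline v_i(s_i)\leq v_i(s)$. Neither change lowers utility. The change raises utility strictly on both events in (ii). Equilibrium utility is finite, because utility is bounded above and a zero bid guarantees at least zero. This proves (ii). For (i), let all rivals submit a bid strictly between $b$ and the nearest endpoint of the range.
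\end{proof}

We next choose the parameters of the contest. The one-sided derivatives $u_i'(0+)$ and $u_i'(0-)$ are positive and finite, because $u_i$ is concave and strictly increasing on $\R$.

\begin{lemma}\label{lem:parameters}
For every sufficiently small $\gamma>0$, condition \eqref{eq:reversal} holds for all sufficiently small $\Delta>0$.
\end{lemma}

\begin{proof}
Put
\[
R^*=\frac{2\,u_2'(0+)\,u_1(-\gamma/2)}{\gamma\,u_1'(0+)\,u_2(-\gamma/2)} .
\]
As $\gamma\downarrow0$, the ratio $u_1(-\gamma/2)/u_2(-\gamma/2)$ tends to $u_1'(0-)/u_2'(0-)$, so $R^*\to\infty$. Fix any $\gamma$ with $R^*>1$ and let $\Delta\downarrow0$. The following limits are uniform on $W$. We have $\varphi_{AC}\to u_1(-\gamma/2)$ and $\varphi_{LC},\varphi_{HC}\to u_2(-\gamma/2)$. Also,
\[
\frac{\varphi_{AL}}{\Delta}\downarrow0,\qquad
\frac{\varphi_{LA}}{\Delta}\to u_2'(0+),\qquad
\frac{\varphi_{AH}}{\Delta}\to\gamma u_1'(0+),\qquad
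\frac{\varphi_{HA}}{\Delta}\to2u_2'(0+),
\]
where the first limit is approached through positive values. Hence $R_L\to\infty$ and $R_H\to R^*>1$.

Write $x=y_C+\Delta^3a$ with $a\in[0,1]$, and put $h_L=1/2$ and $h_H=1/2+\Delta$. The condition $x\in X_k$ reads
\[
u_3\bigl(\Delta^3(h_k-a)\bigr)R_k(x)=-u_3(-\Delta^3a).
\]
The right side is nonnegative, so $a\leq h_k$. Dividing by $\Delta^3$ gives
\[
\bigl[u_3'(0+)(h_k-a)+o(1)\bigr]R_k(x)=u_3'(0-)\,a+o(1).
\]
It follows that $a\to1/2$ uniformly on $X_L$, whereas, uniformly on $X_H$,
\[
a\to\frac12\cdot\frac{u_3'(0+)R^*}{u_3'(0+)R^*+u_3'(0-)}<\frac12 .
\]
Thus $X_H$ lies below $X_L$ for small $\Delta$.
\end{proof}

Fix a contest satisfying \eqref{eq:M} and \eqref{eq:reversal}, and a reserve price $r<x_-$. We now say what it means for an auction to reproduce the contest. Suppose that each bidder $i$ has disjoint compact sets of signals: a set $S_i^-$ of \emph{low} signals, a possibly empty set $S_i^+$ of \emph{high} signals, and a set $N_k$ of \emph{active} signals for each of her types $k$. Bidders $i\geq4$ have no active signals. All remaining signals are \emph{exceptional}. Let $\nu_k$ be an absolutely continuous probability measure on $N_k$. The environment \emph{contains the contest with error $\rho>0$ at scale $\lambda>0$} if these objects can be chosen so that the following conditions hold.
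\begin{enumerate}[label=(E\arabic*)]
\item The value ranges of low signals lie strictly below $x_-$, those of high signals lie strictly above $x_+$, and those of active signals lie in $(x_-,x_+)$. Every point in the range of a signal in $N_C$ is at distance less than $\rho$ from $W$.
\item Let $k$ and $l$ be types of distinct bidders $i$ and $j$. If $s_i\in N_k$, $s_j\in N_l$, and all other signals are low, then $|v_i(s)-V_{kl}|<\rho$.
\item For such $k$ and $l$, the measure
\[
S\longmapsto\Prb\bigl((s_i,s_j)\in S,\text{ and all other signals are low}\bigr)
\]
on $N_k\times N_l$ differs from $\lambda m_km_l\,\nu_k\otimes\nu_l$ by less than $\rho\lambda$ in total variation norm.
\item The probability that three signals are active or some signal is exceptional is less than $\rho\lambda$.
\end{enumerate}
A strategy profile is \emph{sorted} if, with probability one, bids at low signals are strictly below $x_-$, bids at high signals are strictly above $x_+$, and bids at active signals lie in their value ranges.

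\begin{lemma}\label{lem:limit}
There is $\rho>0$ with the following property. If an environment contains the contest with error $\rho$ at some scale $\lambda$, then it has no sorted $\rho\lambda$-equilibrium.
\end{lemma}

\begin{proof}
Consider such an environment and a sorted $\rho\lambda$-equilibrium, with $\rho$ small. All constants implicit in $O(\cdot)$ depend only on the utilities and the contest.

\step{1} We compute the gain from a deviation. Let $(b_k,\xi_k)$ be the bid and score of bidder $i(k)$ when her signal is drawn from $\nu_k$. Order pairs of bids and scores lexicographically. For $(b,\xi)\in[x_-,x_+]\times[0,1]$, define
\[
\Pi_k(b,\xi)=\sum_l m_l\,\E\bigl[\varphi_{kl}(b_l)\,\mathbf 1\{(b_l,\xi_l)<(b,\xi)\}\bigr].
\]
Let bidder $i=i(k)$ switch to a fixed bid $b\in[x_-,x_+]$ on $N_k$, and keep her strategy elsewhere. On $N_k$, every surplus she can obtain with either bid lies in $[-1,1]$, where $u_i$ is bounded and Lipschitz.

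If some rival's signal is high, she loses with both bids. If all rivals' signals are low, she wins with both bids, at the same price. The event in (E4) contributes $O(\rho\lambda)$ to her gain. In the remaining event, exactly one rival is active and the others are low. She then wins if and only if her pair exceeds that rival's pair, and she pays that rival's bid. By (E2) and (E3), her ex ante gain is
\[
\lambda m_k\bigl[\E\,\Pi_k(b,\xi_k)-\E\,\Pi_k(b_k,\xi_k)\bigr]+O(\rho\lambda).
\]
Since the gain is at most $\rho\lambda$,
\begin{equation}\label{eq:obey}
\E\,\Pi_k(b,\xi_k)\leq\E\,\Pi_k(b_k,\xi_k)+O(\rho)
\qquad\text{for every }b\in[x_-,x_+].
\end{equation}

\step{2} We show that choosing the score as well would not help. Let $J_l(b)=m_l\Prb(b_l=b)$. Then
\[
\Pi_k(b,\xi)-\Pi_k(b,0)=\sum_l\varphi_{kl}(b)J_l(b)\Phi_{i(l)}(\xi)
=\alpha\,\Phi(\xi)+\beta\,\widetilde\Phi(\xi),
\]
where we have grouped the terms by rival. The pair $(\Phi,\widetilde\Phi)$ is $(\Phi_2,\Phi_3)$ for $k=A$, $(\Phi_1,\Phi_3)$ for $k\in\{L,H\}$, and $(\Phi_2,\Phi_1)$ for $k=C$. In each case $\Phi\leq\widetilde\Phi$ by \eqref{eq:scores}.

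If $\beta\leq0$, the difference is at most $(\alpha+\beta)\Phi(\xi)\leq\max\{0,\alpha+\beta\}$. For $k\neq C$ we have $\beta=\varphi_{kC}(b)J_C(b)\leq0$, by \eqref{eq:signs}, (E1), and the smallness of $\rho$. For $k=C$, the case $\beta>0$ requires $b<V_{CA}$. Then $\alpha\geq0$, because $V_{CL}$ and $V_{CH}$ exceed $V_{CA}$, and the difference is nondecreasing in $\xi$. In all cases,
\[
\Pi_k(b,\xi)\leq\max\{\Pi_k(b,0),\Pi_k(b,1)\}.
\]
If $b$ is not an atom of any $b_l$, then $\Pi_k(b,\xi)$ does not depend on $\xi$. If it is an atom, it lies in the interior of the window, and $\Pi_k(b,0)$ and $\Pi_k(b,1)$ are the limits of the payoffs at non-atoms approaching $b$ from below and from above. Therefore \eqref{eq:obey} implies
\begin{equation}\label{eq:obeystrong}
\sup_{b,\xi}\Pi_k(b,\xi)\leq\E\,\Pi_k(b_k,\xi_k)+O(\rho).
\end{equation}

\step{3} We construct a path. For each of the four types, put $Q_k(b,\xi)=m_k\Prb((b_k,\xi_k)<(b,\xi))$, and let
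\[
\tau(b,\xi)=b-x_-+Q_A(b,\xi)+Q_L(b,\xi)+Q_H(b,\xi)+Q_C(b,\xi).
\]
Each summand is nondecreasing in the lexicographic order. The continuous score distributions fill every jump of the bid distributions, so $\tau$ maps onto $[0,T]$, where $T=3\gamma+3+M$. Pairs with the same value of $\tau$ have the same $b$ and the same $Q_k$. Hence the formulas
\[
x(\tau(b,\xi))=b,\qquad q_k(\tau(b,\xi))=Q_k(b,\xi)
\]
define a path whose components are $1$-Lipschitz.

For every $t$, the number $q_k(t)/m_k$ lies between $\Prb(\tau(b_k,\xi_k)<t)$ and $\Prb(\tau(b_k,\xi_k)\leq t)$. As $q_k$ is continuous, the position $\tau(b_k,\xi_k)$ has the atomless distribution $\mathrm dq_k/m_k$. Consequently $\Pi_k(b,\xi)=w_k(\tau(b,\xi))$. By \eqref{eq:obeystrong} and (E1),
\begin{equation}\label{eq:approxpath}
\int_0^Tz_k\dd q_k=O(\rho)\ \text{ for every }k,
\qquad
\int_0^T\operatorname{dist}(x,W)\dd q_C\leq M\rho .
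\end{equation}

\step{4} If the lemma were false, we would obtain paths satisfying \eqref{eq:approxpath} along a sequence $\rho\downarrow0$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a path. The measures $\mathrm dq_k$ converge weakly, and the functions $\varphi_{kl}(x)$ converge uniformly. Hence the payoffs $w_k$ converge pointwise to those of the limit path. They have a common Lipschitz constant, so they and the regrets converge uniformly. Passing to the limit in \eqref{eq:approxpath} gives \eqref{eq:path}, contrary to Proposition~\ref{prop:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Steps 1--3 apply to any $r\in[0,1)$. We will use them again for Theorem~\ref{thm:reserve}.

\step{1} We choose the contest. Take $p$ and $d>0$ with $r<p-2d$, $p+2d<1$, and $d<\eta/8$. Let $h:[0,1]\to[0,1]$ be a nondecreasing $C^\infty$ function with
\[
h=0\text{ on }[0,p-d],\qquad h(y)=\tfrac12+y-p\ \text{ for }|y-p|\leq d/2 .
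\]
By Lemma~\ref{lem:parameters}, we can choose $\gamma$ and then $\Delta<\gamma/3$ so that \eqref{eq:reversal} holds, $3\gamma<d$, and $4\gamma\max h'<\eta$. Choose $M$ to satisfy \eqref{eq:M}, and take $\rho$ from Lemma~\ref{lem:limit}. As in \eqref{eq:three}, set
\begin{equation}\label{eq:coefficients}
\gamma_{12}=\gamma,\qquad\gamma_{21}=\gamma+2\Delta,\qquad\gamma_{32}=\Delta^3,
\end{equation}
and let all other $\gamma_{ij}$ be zero. Note that $\sum_j\gamma_{ij}<2\gamma$ for every $i$.

\step{2} We define the signal sets and the values. For distinct $i,j\in\{1,2,3\}$, let $F_{ij}>0$ be the integral of $f$ over the other signals in $[0,p]^{n-2}$, with $s_i=s_j=p$. There are positive numbers $\theta_1,\theta_2,\theta_3$ with
\[
\theta_i\theta_jF_{ij}=1\quad\text{for all three pairs}.
\]
Indeed, take $\theta_1=(F_{23}/(F_{12}F_{13}))^{1/2}$, and similarly for the others.

Let $\delta>0$ be small, and put $S_i^-=[0,p-\delta^3]$. For $i\leq3$, place bidder $i$'s intervals $N_k$ from left to right starting at $p$, with $N_L$ before $N_H$. Give $N_k$ length $m_k\theta_i\delta$, and follow each interval by an open gap of length $\delta^3$. Let $S_i^+$ be the closed interval from the end of the last gap to $1$. For $i\geq4$, let $S_i^+=[p,1]$. Let $\nu_k$ be uniform on $N_k$.

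Choose a $C^\infty$ function $g_i:[0,1]\to[0,1]$ with $g_i'>0$ that is the identity outside $(p-2d,p+2d)$ and satisfies
\[
g_i(S_i^-)=[0,p-d],\qquad g_i(N_k)=[y_k,y_k+\delta],\qquad g_i(S_i^+)=[p+d,1].
\]
This is possible for small $\delta$, since we are prescribing finitely many values in increasing order. Define
\begin{equation}\label{eq:values}
v_i(s)=g_i(s_i)+\sum_{j\neq i}\gamma_{ij}\,h(g_j(s_j)).
\end{equation}
Then $|v_i(s)-s_i|<4d+2\gamma<3\eta/4$, and $0\leq\partial v_i/\partial s_j\leq(\eta/2)\,\partial v_j/\partial s_j$ for $i\neq j$. In particular, \eqref{eq:almostweak} holds.

\step{3} We verify (E1)--(E4) with $\lambda=\delta^2$ for small $\delta$. The ranges of low signals lie below $p-d+2\gamma<x_-$. The ranges of high signals start at or above $p+d>x_+$. The ranges of active signals lie in $[p,\ p+\gamma+3\Delta+\delta]$, which is inside $(x_-,x_+)$. On $N_C$ they lie in $[y_C,\ y_C+\Delta^3+\delta]$. This gives (E1). The function $h\circ g_j$ vanishes on $S_j^-$, so comparison with \eqref{eq:three} shows that the error in (E2) is $O(\delta)$.

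By continuity of $f$, the first measure in (E3) has density $F_{ij}+o(1)$ uniformly on $N_k\times N_l$. The second has constant density $1/(\theta_i\theta_j)=F_{ij}$. The rectangle has area $O(\delta^2)$, so the difference is $o(\delta^2)$. Finally, $f$ is bounded, so the probability in (E4) is $O(\delta^3)$. Fix $\delta$ small enough that all four conditions hold.

\step{4} Conditions (E1) and (E2) are strict inequalities between continuous functions on compact sets, and (E3) and (E4) are strict inequalities that are continuous in the $L^1$ norm of the density. Hence they continue to hold, with the same sets and measures, in all nearby environments. Add $\zeta\sum_{j\neq i}g_j(s_j)$ to each $v_i$. For small $\zeta>0$, the new values satisfy \eqref{eq:almost}, and (E1)--(E4) still hold. Choose $\varepsilon\in(0,\rho\lambda)$ so that they hold in every environment within distance $\varepsilon$ of the new one.

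Now let $r=0$. By Lemma~\ref{lem:range}(i) and (E1), every admissible profile in such an environment is sorted. By Lemma~\ref{lem:limit}, it is not an $\varepsilon$-equilibrium.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:reserve}}

\begin{proof}
Use the values \eqref{eq:values} from Steps 1--3 of the preceding proof, with the additional requirement $\gamma<r/4$. They satisfy \eqref{eq:almostweak}. Each bidder $i\geq4$ has the private value $g_i(s_i)$, which falls in any given open subinterval of $(0,1)$ with positive probability. Suppose that there is a Bayesian equilibrium. By Lemma~\ref{lem:limit}, it suffices to show that it is sorted.

We use the following fact throughout. Take one event for each bidder that depends only on her own signal and bid. If each event has positive probability, so does their intersection. This holds because $f>0$ and the bidders randomize independently.

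\step{1} Every bidder bids below $r$ with positive probability. Indeed, the range of a signal below $r/2$ lies below $r/2+2\gamma<r$. Suppose that some bidder has such a signal and bids at least $r$ with positive probability. Then, with positive probability, this happens while all signals are below $r/2$. The object is sold at a price above the winner's range, contrary to Lemma~\ref{lem:range}(ii).

\step{2} Let $J=(a,a')\subseteq(r,1)$ be nonempty. We claim that at least one of bidders 4, 5, and 6 bids in $J$ with positive probability. Otherwise, for each of them, at least one of the events
\[
\{\text{value in }J,\ \text{bid}\geq a'\}
\qquad\text{and}\qquad
\{\text{value in }J,\ \text{bid}\leq a\}
\]
has positive probability. For two of them it is the same event. By Step 1, there is positive probability that it occurs for both while everyone else bids below $r$. In the first case, one of the two wins at a price of at least $a'$, which exceeds her value. In the second case, one of the two loses at a threshold of at most $a$, which is below her value. Both outcomes contradict Lemma~\ref{lem:range}(ii).

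\step{3} In fact, at least two of these three bidders bid in $J$ with positive probability. Suppose that only bidder 4 does. By Step 2, she bids with positive probability in each open third of $J$. With positive probability, bidder 5 has a value in the middle third and bids outside $J$. If she bids at least $a'$ with positive probability at these values, let bidder 4 bid in the upper third and all others below $r$. Bidder 5 then wins at a price above her value. Otherwise, let bidder 4 bid in the lower third and all others below $r$. Bidder 5 then loses at a threshold below her value. Again Lemma~\ref{lem:range}(ii) is violated.

\step{4} By Steps 1 and 3, for every bidder $i$ and every $J$ as above, the event $Y_i\in J$ has positive probability jointly with any positive-probability event concerning her own signal and bid. Lemma~\ref{lem:range}(ii) then implies that there is probability zero that $J$ lies between her bid and her value range. Apply this to all intervals with rational endpoints. Since $r<x_-<x_+<1$, condition (E1) shows that any violation of sortedness would place one of these intervals between a bid and the corresponding range. The equilibrium is therefore sorted.
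\end{proof}

\section{Appendix B}\label{app:further}

\subsection{Linear values}

Theorem~\ref{thm:main} takes the density as given and uses nonlinear values. If we may choose the density, linear values suffice.

\begin{proposition}\label{prop:linear}
Fix $n\geq3$, $r=0$, and $\eta>0$. There are coefficients $\gamma_{ij}\in(0,\eta)$, independent signals with positive $C^\infty$ densities, and $\varepsilon>0$ such that the auction with values
\[
v_i(s)=s_i+\sum_{j\neq i}\gamma_{ij}s_j
\]
has no admissible $\varepsilon$-equilibrium.
\end{proposition}

\begin{proof}
Take $p=1/2$ and $\gamma<\min\{1/8,\eta/2\}$, and choose the contest to satisfy \eqref{eq:M} and \eqref{eq:reversal}. Take $\rho$ from Lemma~\ref{lem:limit}. Start with the coefficients \eqref{eq:coefficients}, which give \eqref{eq:three} with $h(y)=y$. For small $\delta$, let $S_i^-=[0,\delta]$, $S_i^+=\emptyset$, and $N_k=[y_k,y_k+\delta]$. Let $\nu_0$ and $\nu_k$ have $C^\infty$ densities supported in $[0,\delta]$ and $N_k$. With probability $\delta^3$, bidder $i$'s signal is uniform on $[0,1]$. Otherwise it is drawn from $\nu_k$ with probability $m_k\delta$ for each of her types $k$, and from $\nu_0$ with the remaining probability.

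The ranges of low signals lie below $\delta+2\gamma<x_-$, and the ranges of active signals satisfy the same bounds as in Step 3 of the proof of Theorem~\ref{thm:main}. The error in (E2) is $O(\delta)$, and the errors in (E3) and (E4) are $O(\delta^3)$. Thus (E1)--(E4) hold with $\lambda=\delta^2$ for small $\delta$. They survive the addition of a small $\zeta>0$ to every $\gamma_{ij}$. Lemmas~\ref{lem:range} and~\ref{lem:limit} give the conclusion with $\varepsilon=\rho\lambda$.
\end{proof}

\subsection{Uniform-price auctions}

Suppose that $K\geq2$ identical units are sold, each bidder wants one, and the $K$ highest bidders pay the highest rejected bid. Ties are broken by the scores.

\begin{proposition}\label{prop:uniform}
If $n\geq K+2$, the conclusion of Proposition~\ref{prop:linear} holds for this auction.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:range} holds with $Y_i$ equal to the $K$th highest rival bid. Apply the preceding construction to the first $n-K+1$ bidders. Give each of the other $K-1$ bidders a smooth positive density that puts probability at least $1-\delta^3$ on $[1-\delta,1]$. All coefficients involving these bidders equal $\zeta$. In an admissible profile, they all bid above $x_+$, except on an event of probability $O(\delta^3)$, which we include in the event in (E4). Outside that event, one of the first $n-K+1$ bidders who bids in the window wins a unit if and only if she would win the second-price auction among those bidders, and she pays the same price. Hence \eqref{eq:obey} still holds, and the rest of the proof of Lemma~\ref{lem:limit} is unchanged.
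\end{proof}

\subsection{Secret reserve prices}

Finally, suppose that the reserve price is drawn independently of the signals and is not disclosed before bidding.

\begin{proposition}\label{prop:secret}
Fix $n\geq3$, a density $f$, and $\eta>0$. There are $C^\infty$ value functions satisfying \eqref{eq:almostweak} and a distribution of the secret reserve price, with a positive density on $[0,1]$, under which the second-price auction has no Bayesian equilibrium.
\end{proposition}

\begin{proof}
Add a risk-neutral bidder $n+1$ with an independent uniform signal. Fix $a\in(0,1)$, and construct the values \eqref{eq:values} for the enlarged set of bidders, with $a$ in place of $r$ and with $\gamma<a/4$. Bidder $n+1$ has the private value $g_{n+1}(s_{n+1})$, and nobody else's value depends on her signal. Let this value be the secret reserve price. Ties with it have probability zero. An equilibrium of the auction with a secret reserve price, together with truthful bidding by bidder $n+1$, is an equilibrium of the enlarged auction with $r=0$. By Lemma~\ref{lem:limit}, it suffices to show that this profile is sorted.

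The range of a signal below $a/2$ lies below $a_0=a/2+2\gamma<a$. Suppose that an original bidder has such a signal and bids at least $a$ with positive probability. Then, with positive probability, this happens while all original signals are below $a/2$ and the reserve price is in $(a_0,a)$. The winner pays more than the top of her range, contrary to Lemma~\ref{lem:range}(ii). Thus every original bidder bids below $a$ with positive probability. The reserve price falls in each open subinterval of $(a,1)$ with positive probability, so Step 4 of the proof of Theorem~\ref{thm:reserve} applies to each original bidder, with $a$ in place of $r$. Bidder $n+1$ bids her value. Hence the profile is sorted.
\end{proof}

\newpage

\end{document}
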